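\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{dsfont}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\Cb{{\rm C}_{\rm b}}
\def\Cbi{{\rm C}_{\rm b}^\infty}
\def\Ck{{\rm C}_\kappa}
\def\Lipb{{\rm Lip}_{\rm b}}
\def\d{{\rm d}}
\def\D{\mathcal{D}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Rd{\R^d}
\def\T{\mathcal{T}}
\def\epsilon{\varepsilon}
\def\one{\mathds{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of stability]{An elementary proof of the stability theorem for convex monotone semigroups}
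\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Blessing, Kupper and Nendel which derives the convergence of convex monotone semigroups from the convergence of their generators. The limit is constructed for all times and functions at once. It is identified by comparison with smooth approximate supersolutions, obtained by mollifying an orbit after removing a small set of times. No $\Gamma$-generators, semicontinuous extensions or dual representations are needed. An example shows that the uniqueness part requires a correction: a Lipschitz bound for short times is not enough. A bound on every bounded time interval suffices and is available in all of their applications.

\smallskip
\noindent\textit{Key words:} convex monotone semigroup, convergence of semigroups, comparison principle, mollification, mixed topology

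\smallskip
\noindent\textit{MSC 2020:} Primary 47H20; Secondary 35B35; 35F21; 47H07
\end{abstract}

\maketitle

\section{Introduction}

In this article, we give an elementary proof of the stability theorem of Blessing, Kupper and Nendel~\cite{BKN} for sequences $(S_n)_{n\in\N}$ of convex monotone semigroups. Results which infer the convergence of semigroups from that of their generators go back to Trotter~\cite{Trotter} and Kurtz~\cite{Kurtz} in the linear case and to Br\'ezis and Pazy~\cite{BP} in the nonlinear case. For fully nonlinear equations, they usually rest on a comparison principle for viscosity solutions, cf.\ Barles and Souganidis~\cite{BS} and Feng and Kurtz~\cite{FK}. The result in~\cite{BKN} exploits convexity instead and has two parts. By~\cite[Theorem~2.5]{BKN}, a subsequence converges to a strongly continuous convex monotone semigroup whose generator extends the limit of the generators. By~\cite[Theorem~2.13]{BKN}, the limit is determined by the values of its generator on smooth functions, provided that small translations and Lipschitz continuity are respected in a suitable sense.

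In~\cite{BKN}, the limit is defined on a countable set, extended first in time and then to all functions, and convergence is proved again after the extension. Its uniqueness is taken from Blessing et al.~\cite{BDKN}, see also Blessing and Kupper~\cite{BK}. That argument extends the semigroups to upper semicontinuous functions by duality, proves a comparison principle for a generator defined by $\Gamma$-convergence, and recovers this generator from its values on smooth functions.

We use none of these tools. For the first part, we show that the real numbers $(S_n(t_n)f_n)(x_n)$ converge along one subsequence whenever $t_n$, $f_n$ and $x_n$ converge. Continuity and the semigroup law are then immediate. The generator is read off from the integral inequalities used in~\cite{BKN,BK}, which we obtain without auxiliary parameters, see Theorem~\ref{thm:stab}.

For the second part, we return to the classical argument that $s\mapsto S(t-s)w(s)$ is non-decreasing if $w$ is a smooth supersolution, cf.\ Denk et al.~\cite{DKN} for a version for convex semigroups. Producing such a $w$ by mollification and Jensen's inequality is an idea of Krylov~\cite{Krylov}, see also Barles and Jakobsen~\cite{BJ}. Closest to our proof is Blessing et al.~\cite{BJKL}, where orbits are mollified in time and space in order to derive convergence rates from uniform quantitative estimates. Under the hypotheses of~\cite{BKN}, however, the admissible radius of mollification depends on the point of the orbit and need not be bounded away from zero. We overcome this by discarding the small set of times at which the radius is too small and averaging over the remaining ones, see Theorem~\ref{thm:comp}. To our knowledge, this step is new.

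One point in the statement of~\cite[Theorem~2.13]{BKN} has to be corrected. Its condition~(ii) bounds the Lipschitz constant of $S_n(t)f$ only on an interval $[0,t_0]$ depending on $f$. With this wording, two of its conclusions are false, namely the invariance of the bounded Lipschitz functions and the convergence of the entire sequence. Section~\ref{sec:example} contains a counterexample, which is not needed for the proofs. Theorem~\ref{thm:unique} establishes the other conclusions under the hypotheses as printed, and all conclusions if $t_0$ can be taken arbitrarily large. The latter holds for the Chernoff-type approximations and for every application in~\cite{BKN}. Moreover, under the printed hypotheses, the invariance for one limit already implies the convergence of the entire sequence. The first part, \cite[Theorem~2.5]{BKN}, is proved without any change. The elementary estimates we need are proved in the two appendices.

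\section{Setup and main results}

\subsection{Notation and convergent sequences}

We work in the framework of~\cite{BKN}. Fix a bounded continuous weight $\kappa\colon\Rd\to(0,\infty)$ for which
\[ c_\kappa:=\sup\{\kappa(x)/\kappa(x+y)\colon x\in\Rd,\ |y|\leq 1\} \]
is finite. For closed $X\subset\Rd$, we write $\Ck(X)$ for the continuous functions on $X$ with finite norm $\|f\|_\kappa:=\sup_X|f|\kappa$, and $\Ck:=\Ck(\Rd)$. Compact sets are indicated by $K\Subset\Rd$, and $\|f\|_{\infty,K}$ is the supremum of $|f|$ over those points of $K$ at which $f$ is defined, or zero if there are none. Functions on $\Rd$ are restricted to subsets without further notice. The translations $(\tau_yf)(x):=f(x+y)$ satisfy $\|\tau_yf\|_\kappa\leq c_\kappa\|f\|_\kappa$ for $|y|\leq 1$. The $r$-Lipschitz functions on $X$ that are bounded by $r$ form the set $\Lipb(X,r)$, and $\Lipb:=\bigcup_{r>0}\Lipb(\Rd,r)$. Finally, $\Cbi$ denotes the smooth functions on $\Rd$ which are bounded together with all their derivatives.

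Limits in $\Ck$ refer to the mixed topology. All we use about it is that $f_n\to f$ if and only if
\begin{equation}\label{eq:mixed}
 \sup_{n\in\N}\|f_n\|_\kappa<\infty\quad\mbox{and}\quad\|f_n-f\|_{\infty,K}\to 0\quad\mbox{for all }K\Subset\Rd,
\end{equation}
see Goldys et al.~\cite{GNR}. Cutting off and mollifying shows that every $f\in\Ck$ is the limit of a sequence in $\Cbi$.

\subsection{Stability}

Convexity and monotonicity of operators are understood pointwise, and $\R_+:=[0,\infty)$.

\begin{definition}\label{def:sg}
 Suppose that $\T\subset\R_+$ contains zero and is closed under addition. Operators $S(t)\colon\Ck(X)\to\Ck(X)$, $t\in\T$, form a convex monotone semigroup if
 \begin{enumerate}
  \item each $S(t)$ is convex and monotone, and $f_n\downarrow 0$ implies $S(t)f_n\downarrow 0$,
  \item $S(0)=\id$ and $S(s+t)=S(s)S(t)$ for $s,t\in\T$,
  \item $t\mapsto\|S(t)\frac{r}{\kappa}\|_\kappa$ is bounded on bounded subsets of $\T$ for each $r\geq 0$.
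 \end{enumerate}
 If $\T=\R_+$ and $S(t)f\to f$ as $t\downarrow 0$ for every $f$, we speak of a strongly continuous semigroup. Its generator is $Af:=\lim_{h\downarrow 0}(S(h)f-f)/h$, defined on the set $D(A)$ where this limit exists.
\end{definition}

Condition~(i), applied to $f_n=0$, gives $S(t)0=0$. From now on, $X_n\subset\Rd$ are closed sets with $X_n+X_n\subset X_n$, and $\T_n\subset\R_+$ are sets containing the sums and the non-negative differences of their elements. Every $x\in\Rd$ is assumed to be a limit of points $x_n\in X_n$, and every $t\geq 0$ a limit of times $t_n\in\T_n$. For $f_n\in\Ck(X_n)$ and $f\in\Ck$, we define $f_n\to f$ by~\eqref{eq:mixed}. By compactness, this is equivalent to
\begin{equation}\label{eq:cc}
 \sup_{n\in\N}\|f_n\|_\kappa<\infty\quad\mbox{and}\quad f_n(x_n)\to f(x)\quad\mbox{whenever }X_n\ni x_n\to x.
\end{equation}
We say that $(t_n,f_n,x_n)\in\T_n\times\Ck(X_n)\times X_n$ approximates $(t,f,x)\in\R_+\times\Ck\times\Rd$ if all three components converge. Every triple can be approximated, for instance with $f_n=f$. Hence, an approximation given along a subsequence can be completed to all indices.

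For each $n\in\N$, let $(S_n(t))_{t\in\T_n}$ be a convex monotone semigroup on $\Ck(X_n)$.

\begin{definition}\label{def:Dinfty}
 A function $f\in\Ck$ belongs to the asymptotic domain $\D_\infty$ if one can find $g\in\Ck$ and $f_n\in\Ck(X_n)$ with $f_n\to f$ and the following two properties:
 \begin{enumerate}
  \item For some $C\geq 0$ and some bounded sequence $t_n\in\T_n\setminus\{0\}$,
  \begin{equation}\label{eq:Linfty}
   \|S_n(h)f_n-f_n\|_\kappa\leq Ch\quad\mbox{for all }n\in\N\mbox{ and }h\in[0,t_n]\cap\T_n.
  \end{equation}
  \item Each $K\Subset\Rd$ admits $h_n\in(0,t_n]\cap\T_n$ such that $h_n\to 0$ and
  \begin{equation}\label{eq:Dinfty}
   \Big\|\frac{S_n(h_n)f_n-f_n}{h_n}-g\Big\|_{\infty,K}\to 0.
  \end{equation}
 \end{enumerate}
\end{definition}

\begin{assumption}\label{ass:Sn}
 The sequence $(S_n)_{n\in\N}$ has the following properties:
 \begin{enumerate}
  \item Given $r,b\geq 0$, there is $c\geq 0$ such that
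  \begin{equation}\label{eq:norm}
   \|S_n(t)f-S_n(t)g\|_\kappa\leq c\|f-g\|_\kappa
  \end{equation}
  whenever $n\in\N$, $t\in[0,b]\cap\T_n$ and $f,g\in\Ck(X_n)$ have norm at most $r$.
  \item Given $r,b\geq 0$, $\epsilon>0$ and $K\Subset\Rd$, there are $c\geq 0$ and $K'\Subset\Rd$ such that, for the same range of $n,t,f,g$,
  \begin{equation}\label{eq:local}
   \|S_n(t)f-S_n(t)g\|_{\infty,K}\leq c\|f-g\|_{\infty,K'}+\epsilon.
  \end{equation}
  \item There are a countable dense set $\T\subset\R_+$ and a countable set $\D_0\subset\Ck$ as follows. Each $f\in\Ck$ is the limit of a sequence in $\D_0$ with norms at most $\|f\|_\kappa$. Each $g\in\D_0$ is the limit of functions $\bar g_n\in\Ck(X_n)$ which have norm at most $\|g\|_\kappa$ and satisfy Definition~\ref{def:Dinfty}(i). For each $g\in\D_0$ and $s\in\T$, there are $\bar s_n\in\T_n$ with $\bar s_n\to s$ such that the functions $S_n(\bar s_n)\bar g_n$ are uniformly equicontinuous.
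 \end{enumerate}
\end{assumption}

The following is~\cite[Theorem~2.5]{BKN}.

\begin{theorem}\label{thm:stab}
 Under Assumption~\ref{ass:Sn}, there are a subsequence $(n_l)_{l\in\N}$ and a strongly continuous convex monotone semigroup $(S(t))_{t\geq 0}$ on $\Ck$ such that
 \begin{equation}\label{eq:conv}
  S_{n_l}(t_{n_l})f_{n_l}\to S(t)f\quad\mbox{whenever }\T_n\ni t_n\to t\mbox{ and }\Ck(X_n)\ni f_n\to f.
 \end{equation}
 The semigroup and its generator $A$ have the following properties:
 \begin{enumerate}
  \item If $f$ and $g$ are as in Definition~\ref{def:Dinfty}, then $f\in D(A)$ and $Af=g$. Thus, $\D_\infty\subset D(A)$ and~\eqref{eq:Dinfty} holds with $Af$ in place of $g$.
  \item Assumption~\ref{ass:Sn}(i) and~(ii) hold with $S,\R_+,\Rd$ in place of $S_n,\T_n,X_n$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 First, we construct $S$. For $y\in\Q^d$, fix $\bar y_n\in X_n$ with $\bar y_n\to y$. By~\eqref{eq:norm}, the countably many real sequences
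 \begin{equation}\label{eq:countable}
  (S_n(\bar s_n)\bar g_n)(\bar y_n),\qquad(s,g,y)\in\T\times\D_0\times\Q^d,
 \end{equation}
 are bounded. Choose a subsequence along which all of them converge, and let $n$ run through this subsequence for the rest of the proof.

 Let $(t_n,f_n,x_n)$ approximate $(t,f,x)$ and let $\epsilon>0$. Take $c$ and $K'$ from~\eqref{eq:local} for $r:=\sup_n\|f_n\|_\kappa\geq\|f\|_\kappa$, $b:=1+\sup_nt_n$ and a compact set containing all $x_n$. Choose $g\in\D_0$ with $\|g\|_\kappa\leq r$ and $c\|f-g\|_{\infty,K'}\leq\epsilon$. Then,
 \[ \limsup_{n\to\infty}|S_n(t_n)f_n-S_n(t_n)\bar g_n|(x_n)\leq 2\epsilon. \]
 By Lemma~\ref{lem:time}, the orbits of $\bar g_n$ are Lipschitz on $[0,b]\cap\T_n$, uniformly in $n$. Hence, for $s\in\T$ close to $t$,
 \[ \limsup_{n\to\infty}|S_n(t_n)\bar g_n-S_n(\bar s_n)\bar g_n|(x_n)\leq\epsilon. \]
 By equicontinuity, replacing $x_n$ with $\bar y_n$ for $y\in\Q^d$ close to $x$ costs another $\epsilon$. Thus, $(S_n(t_n)f_n)(x_n)$ is asymptotically within $4\epsilon$ of one of the sequences~\eqref{eq:countable}. As $\epsilon$ is arbitrary, the limit
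 \begin{equation}\label{eq:def}
  (S(t)f)(x):=\lim_{n\to\infty}(S_n(t_n)f_n)(x_n)
 \end{equation}
 exists. Interlacing two approximations shows that it depends only on $(t,f,x)$.

 Second, we verify Definition~\ref{def:sg}. Let $t^k\to t$, $f^k\to f$ and $x^k\to x$. By~\eqref{eq:def}, we can choose increasing indices $n=n(k)$ and points $t_n\in\T_n$, $x_n\in X_n$ with
 \[ |t_n-t^k|+|x_n-x^k|+\big|(S_n(t_n)f^k)(x_n)-(S(t^k)f^k)(x^k)\big|\leq\tfrac1k. \]
 The triples $(t_{n(k)},f^k,x_{n(k)})$ are part of an approximation of $(t,f,x)$, so that
 \begin{equation}\label{eq:joint}
  (S(t^k)f^k)(x^k)\to(S(t)f)(x).
 \end{equation}
 Convexity, monotonicity, $S(t)0=0$ and $S(0)=\id$ pass to the limit in~\eqref{eq:def}. So do~\eqref{eq:norm} and~\eqref{eq:local}, when applied with $b+1$ and a compact neighbourhood of $K$. This proves~(ii) and Definition~\ref{def:sg}(iii). Together with~\eqref{eq:joint} and~\eqref{eq:cc}, it also gives $S(t)f\in\Ck$, strong continuity and~\eqref{eq:conv}. If $f^k\downarrow 0$, then $f^k\to 0$ by Dini's theorem, and~\eqref{eq:joint} yields $S(t)f^k\downarrow 0$. Finally, for $s_n,t_n\in\T_n$ with $s_n\to s$ and $t_n\to t$, we apply~\eqref{eq:conv} to the functions $S_n(t_n)f\to S(t)f$ and obtain
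 \[ S(s+t)f=\lim_{n\to\infty}S_n(s_n)S_n(t_n)f=S(s)S(t)f. \]

 Third, we identify the generator. Let $f,g,f_n$ be as in Definition~\ref{def:Dinfty}, and let $(h_n^j)_n$ be the steps belonging to the ball of radius $j$. If $j(n)\to\infty$ slowly enough, then $h_n:=h_n^{j(n)}\to 0$ and
 \[ g_n:=\frac{S_n(h_n)f_n-f_n}{h_n}\to g, \]
 where boundedness follows from~\eqref{eq:Linfty}. Since $S_n(s+h_n)f_n=S_n(s)(f_n+h_ng_n)$ for $s\in\T_n$, Lemma~\ref{lem:convex} gives, as soon as $h_n\leq 1$,
 \[ S_n(s)f_n-S_n(s)(f_n-g_n)\leq\frac{S_n(s+h_n)f_n-S_n(s)f_n}{h_n}\leq S_n(s)(f_n+g_n)-S_n(s)f_n. \]
 Multiply by $h_n$ and sum over $s=ih_n$ with $0\leq i<\lfloor t/h_n\rfloor$. The middle term telescopes, and the outer sums are integrals of step functions. By~\eqref{eq:def} and dominated convergence,
 \[ \int_0^t\big(S(s)f-S(s)(f-g)\big)\,\d s\leq S(t)f-f\leq\int_0^t\big(S(s)(f+g)-S(s)f\big)\,\d s. \]
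 Both integrands converge to $g$ as $s\downarrow 0$. Dividing by $t$ shows that $Af=g$.
\end{proof}

We call any semigroup obtained in this way a limit semigroup of $(S_n)_{n\in\N}$.

\subsection{Comparison and uniqueness}

A semigroup $(T(t))_{t\geq 0}$ on $\Ck$ will be called almost translation invariant if each $f\in\Lipb$ and $\epsilon>0$ admit $\delta,t_0>0$ such that
\begin{equation}\label{eq:trans}
 T(t)(\tau_yf)\leq\tau_yT(t)f+\frac{\epsilon t}{\kappa}\quad\mbox{for }t\in[0,t_0]\mbox{ and }|y|\leq\delta.
\end{equation}
If $\delta$ and $t_0$ were uniform along an orbit, the mollified orbit would be a smooth approximate supersolution by Jensen's inequality. The next proof only uses that they are uniform outside a set of times of small measure.

\begin{theorem}\label{thm:comp}
 Let $S$ and $T$ be strongly continuous convex monotone semigroups on $\Ck$ whose generators $A$ and $B$ are defined on $\Cbi$ and satisfy $A\leq B$ there. Suppose that $T$ is almost translation invariant. If $b>0$, $f\in D(B)$ and $T(s)f\in\Lipb$ for all $s\in[0,b]$, then
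 \[ S(t)f\leq T(t)f\quad\mbox{for all }t\in[0,b]. \]
\end{theorem}
\begin{proof}
 We use the continuity properties from Lemma~\ref{lem:cont} throughout. In particular, we may assume that $0<t<b$. Put $u(s):=T(s)f$. As $f\in D(B)$, the quotients $\|T(h)f-f\|_\kappa/h$ are bounded for small $h$. By Lemma~\ref{lem:time}, there is $L\geq 0$ such that $u\colon[0,b]\to(\Ck,\|\cdot\|_\kappa)$ is bounded by $L$ and $L$-Lipschitz. Let $M:=c_\kappa L$ and $0<\theta<b-t$.

 First, we regularize the orbit. Let $F_k$ be the set of all $s\in[0,b]$ with $\|u(s)\|_\infty\leq k$ and
 \begin{equation}\label{eq:Fk}
  T(h)(\tau_yu(s))\leq\tau_yu(s+h)+\frac{\theta h}{\kappa}\quad\mbox{for }h\in[0,\tfrac1k]\mbox{ and }|y|\leq\tfrac1k.
 \end{equation}
 These sets are closed and, by~\eqref{eq:trans}, increase to $[0,b]$. Fix an integer $k\geq 1/\theta$ such that the complement $G$ of $F:=F_k$ in $[0,b]$ has Lebesgue measure $|G|\leq\theta^2$. Let $\eta$ be a smooth probability density supported in $\{|y|\leq 1/k\}$ and define
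 \[ v(\sigma):=\int_{\Rd}\tau_yu(\sigma)\,\eta(y)\,\d y\quad\mbox{and}\quad w(s):=\frac1\theta\int_s^{s+\theta}\one_F(\sigma)v(\sigma)\,\d\sigma \]
 for $\sigma\in[0,b]$ and $s\in[0,t]$. The map $v$ is bounded by $M$ and $M$-Lipschitz in norm. Hence, $w$ is norm continuous with
 \begin{equation}\label{eq:wv}
  \|w(s)\|_\kappa\leq M\quad\mbox{and}\quad\|w(s)-v(s)\|_\kappa\leq M\theta+\frac{M|G|}{\theta}\leq 2M\theta.
 \end{equation}
 Moreover, $w(s)\in\Cbi$, because it is the mollification of a function bounded by $k$.

 Second, we show that $w$ is an approximate supersolution for $T$. Let $0\leq s<s+h\leq t$ with $h\leq 1/k$. The function $w(s)$ is an integral of the functions $\tau_yu(\sigma)$, with $\sigma\in F$ and $|y|\leq 1/k$, against a measure of mass at most one. Its Riemann sums converge in $\Ck$. Applying $T(h)$ to them and using convexity, $T(h)0=0$ and~\eqref{eq:Fk}, we obtain in the limit
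 \[ T(h)w(s)\leq\frac1\theta\int_s^{s+\theta}\one_F(\sigma)v(\sigma+h)\,\d\sigma+\frac{\theta h}{\kappa}. \]
 Subtract $w(s+h)$ and write $\one_F=1-\one_G$. The integrals without $\one_G$ cancel, and those that remain add up to
 \[ \frac1\theta\bigg(\int_{s+\theta}^{s+\theta+h}\one_Gv\,\d\sigma-\int_s^{s+h}\one_Gv\,\d\sigma+\int_s^{s+\theta}\one_G(\sigma)\big(v(\sigma)-v(\sigma+h)\big)\,\d\sigma\bigg). \]
 The last integral has norm at most $Mh\theta^2$. Therefore,
 \begin{equation}\label{eq:super}
  T(h)w(s)\leq z_h:=w(s+h)+\frac{m(s+h)-m(s)}{\kappa},
 \end{equation}
 where
 \[ m(s):=(1+M)\theta s+\frac M\theta\int_0^s\big(\one_G(\sigma)+\one_G(\sigma+\theta)\big)\,\d\sigma. \]
 The function $m$ is continuous and increasing with $m(t)\leq((1+M)t+2M)\theta$.

 Third, we compare $w$ with $S$. Let $c$ be a Lipschitz constant of the operators $S(s)$, $s\in[0,t]$, on the ball of radius $M+1$. Fix $x\in\Rd$ and consider the continuous function
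 \[ \phi(s):=\big(S(t-s)w(s)\big)(x)+\frac{c\,m(s)}{\kappa(x)},\qquad s\in[0,t]. \]
 For fixed $s<t$, it follows from $w(s)\in\Cbi$ that, as $h\downarrow 0$,
 \[ e_h:=\frac{(S(h)w(s)-T(h)w(s))^+}{h}\to\big(Aw(s)-Bw(s)\big)^+=0. \]
 By~\eqref{eq:super}, we have $S(h)w(s)\leq z_h+he_h$. With $P_h:=S(t-s-h)$, monotonicity and Lemma~\ref{lem:convex} give, for small $h$,
 \begin{align*}
  S(t-s)w(s)&\leq P_h(z_h+he_h)\leq P_hz_h+h\big(P_h(z_h+e_h)-P_hz_h\big)\\
  &\leq P_hw(s+h)+c\,\frac{m(s+h)-m(s)}{\kappa}+h\big(P_h(z_h+e_h)-P_hz_h\big).
 \end{align*}
 The last bracket tends to zero by Lemma~\ref{lem:cont}(ii), so that $\phi(s)\leq\phi(s+h)+o(h)$. A continuous function with non-negative lower right Dini derivative is non-decreasing. Hence, $\phi(0)\leq\phi(t)$, that is,
 \[ S(t)w(0)\leq w(t)+\frac{c\,m(t)}{\kappa}. \]
 Now let $\theta\downarrow 0$. The constants $M$ and $c$ do not depend on $\theta$, so $c\,m(t)\to 0$. By~\eqref{eq:wv} and $1/k\leq\theta$, we have $w(0)\to f$ and $w(t)\to T(t)f$. The claim follows.
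\end{proof}

The hypotheses of the next result are exactly those of~\cite[Theorem~2.13]{BKN}.

\begin{theorem}\label{thm:unique}
 In addition to Assumption~\ref{ass:Sn}, suppose the following:
 \begin{enumerate}
  \item Each $f\in\Lipb$ and $\epsilon>0$ admit $\delta,t_0>0$ and $\Ck(X_n)\ni f_n\to f$ such that
  \[ S_n(t)(\tau_yf_n)\leq\tau_yS_n(t)f_n+\frac{\epsilon t}{\kappa} \]
  whenever $n\in\N$, $t\in[0,t_0]\cap\T_n$ and $y\in X_n$ with $|y|\leq\delta$.
  \item Each $f\in\Lipb$ admits $r,t_0>0$ such that $S_n(t)f\in\Lipb(X_n,r)$ whenever $n\in\N$ and $t\in[0,t_0]\cap\T_n$.
  \item $\Cbi\subset\D_\infty$.
 \end{enumerate}
 Then, every limit semigroup $S$ has the following properties:
 \begin{enumerate}[label=(\alph*)]
  \item $S$ is almost translation invariant.
  \item If $f,r,t_0$ are as in~(ii), then $S(t)f\in\Lipb(\Rd,r)$ for all $t\in[0,t_0)$.
  \item Let $T$ be a strongly continuous convex monotone semigroup on $\Ck$ which is almost translation invariant and leaves $\Lipb$ invariant. If its generator is defined on $\Cbi$ and agrees there with that of $S$, then $S=T$.
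  \item If $S$ leaves $\Lipb$ invariant, then it is the only limit semigroup and~\eqref{eq:conv} holds for the entire sequence.
 \end{enumerate}
 In particular, if $t_0$ in~(ii) can be chosen arbitrarily large, with $r$ depending on $t_0$, then $S(t)\colon\Lipb\to\Lipb$ for all $t\geq 0$ and the entire sequence converges to $S$.
\end{theorem}
\begin{proof}
 For $|y|<\min\{\delta,1\}$ and $X_n\ni y_n\to y$, we have $\tau_{y_n}f_n\to\tau_yf$ by~\eqref{eq:cc}. Hence, for $t<t_0$, the inequalities in~(i) and~(ii) pass to the limit in~\eqref{eq:def}. This proves~(a) and~(b).

 For~(c), let $f\in\Cbi$. Theorem~\ref{thm:comp} yields $S(t)f\leq T(t)f$ for all $t\geq 0$. If the two orbits differ, then by continuity there is a maximal interval $[0,t^*]$ on which they agree. On this interval, $S(t)f=T(t)f\in\Lipb$. By~(b), applied to $S(t^*)f$, the orbit $S(t)f$ stays in $\Lipb$ up to some time $b>t^*$. Theorem~\ref{thm:comp} with $S$ and $T$ interchanged now gives equality on $[0,b]$, a contradiction. Thus, $S(t)=T(t)$ on $\Cbi$ and, by density and continuity, on $\Ck$.

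 For~(d), observe that every subsequence of $(S_n)_{n\in\N}$ satisfies Assumption~\ref{ass:Sn} and therefore has a limit semigroup $\tilde S$. By~(iii) and Theorem~\ref{thm:stab}(i), the generators of $\tilde S$ and $S$ agree on $\Cbi$. Applying~(c) to $\tilde S$ with $T:=S$ shows that $\tilde S=S$. Hence, the entire sequence converges. The final statement follows from~(b) and~(d).
\end{proof}

\section{An example with two limit semigroups}\label{sec:example}

We show that the proviso in Theorem~\ref{thm:unique}(d) cannot be dropped. The example combines two known effects. Degenerate quadratic Hamiltonians may preserve Lipschitz continuity only for a short time, cf.\ Cie\'slak et al.~\cite{CSS}, and a flow can be delayed on a Cantor set without changing its vector field, cf.\ Beck~\cite{Beck} and Crandall and Lions~\cite{CL}.

Let $d=1$, $\kappa\equiv 1$, $X_n=\R$ and $\T_n=\R_+$, so that $\Ck=\Cb(\R)$. Let $Z\subset[0,1]$ be the Cantor set obtained by keeping the two outer fifths of each interval. Its Cantor function $\gamma\colon\R\to[0,1]$ is continuous, non-decreasing and locally constant outside $Z$ with $\gamma(0)=0$ and $\gamma(1)=1$. Put $a(x):=\min\{\dist(x,Z),1\}$. Since $Z$ is a null set and $\sum_k2^k5^{-k/2}<\infty$, the function $a^{-1/2}$ is locally integrable. For $j\in\{0,1\}$ and $t>0$, define $T_j(0):=\id$,
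\[ \psi_j(x):=\int_0^xa(y)^{-1/2}\,\d y+j\gamma(x)\quad\mbox{and}\quad(T_j(t)f)(x):=\sup_{y\in\R}\Big(f(y)-\frac{|\psi_j(y)-\psi_j(x)|^2}{4t}\Big). \]

\begin{theorem}
 Let $S_n:=T_0$ for even $n$ and $S_n:=T_1$ for odd $n$. This sequence satisfies Assumption~\ref{ass:Sn} and the conditions~(i)--(iii) of Theorem~\ref{thm:unique}. Its limit semigroups $T_0$ and $T_1$ are different, and neither leaves $\Lipb$ invariant.
\end{theorem}
\begin{proof}
 First, $\psi_j$ is a uniformly continuous homeomorphism of $\R$ with $1$-Lipschitz inverse, and it conjugates $T_j$ to the usual Hopf--Lax semigroup. The latter maps $\Cb(\R)$ into $\Lipb$ at positive times. Thus, $T_j$ is a semigroup of convex monotone contractions, and $T_j(t)f$ is uniformly continuous for $t>0$. The supremum can be restricted to $|y-x|^2\leq 8t\|f\|_\infty$. This gives strong continuity, continuity from above and Assumption~\ref{ass:Sn}(i) and~(ii). For $f_k(y):=-k\min\{|y-1|,1\}$, we have $(T_j(1)f_k)(0)\to-\psi_j(1)^2/4$ as $k\to\infty$. Hence, $T_0\neq T_1$.

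 Second, let $r>0$, $f\in\Lipb(\R,r)$ and $0<t\leq 1/(16r)$. A point $y\neq x$ contributes to the supremum only if
 \[ \frac{|y-x|^2}{a(x)+|y-x|}\leq|\psi_j(y)-\psi_j(x)|^2\leq 4rt|y-x|, \]
 which forces $|y-x|\leq 8rt\,a(x)\leq a(x)/2$. For such points, $\gamma(y)=\gamma(x)$. Substituting $y=x+tza(x)$, we obtain for both values of $j$ that
 \begin{equation}\label{eq:short}
  (T_j(t)f)(x)=\max_{|z|\leq 8r}\Big(f\big(x+tza(x)\big)-\frac{tz^2}{4}\,\ell(x,tz)\Big).
 \end{equation}
 Here, for $|\xi|\leq\frac12$ and $a_\lambda(x):=a(x+\lambda\xi a(x))$,
 \[ \ell(x,\xi):=\int_0^1\int_0^1\frac{a(x)^2}{\sqrt{a_\lambda(x)a_\mu(x)}}\,\d\lambda\,\d\mu, \]
 with $\ell(x,\xi):=0$ on $Z$. The functions $a_\lambda$ are $\frac32$-Lipschitz with $|a_\lambda-a|\leq|\xi|a$. Thus, $\ell(\cdot,\xi)\to a$ uniformly as $\xi\to 0$. Moreover, $(p,q,q')\mapsto p^2/\sqrt{qq'}$ has bounded gradient on the convex cone $\{0<p/2\leq q,q'\leq 3p/2\}$, so $\ell(\cdot,\xi)$ is Lipschitz uniformly in $\xi$. It follows from~\eqref{eq:short} that, for a constant $C$ depending only on $r$,
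 \[ T_j(t)f\in\Lipb(\R,C),\qquad|T_j(t)f-f|\leq Ct,\qquad|T_j(t)(\tau_yf)-\tau_yT_j(t)f|\leq Ct|y|. \]
 If $f\in\Cbi$, equation~\eqref{eq:short} also gives, uniformly as $t\downarrow 0$,
 \[ \frac{T_j(t)f-f}{t}\to\max_{|z|\leq 8r}a\Big(zf'-\frac{z^2}{4}\Big)=a|f'|^2. \]
 This proves the conditions~(i)--(iii) of Theorem~\ref{thm:unique} with $f_n=f$.

 Third, let $\T:=\Q\cap(0,\infty)$ and let $\D_0\ni 0$ be a countable set of test functions which is uniformly dense in the continuous functions with compact support. Given $f\neq 0$, cut off $(1-\frac1k)f$ outside $[-k,k]$ and approximate the result in $\D_0$ up to an error $\|f\|_\infty/k$. This verifies Assumption~\ref{ass:Sn}(iii) with $\bar g_n=g$ and $\bar s_n=s$. By Lemma~\ref{lem:cont}(iii), both $T_0$ and $T_1$ are limit semigroups. Since they differ, Theorem~\ref{thm:unique}(d) shows that neither leaves $\Lipb$ invariant.
\end{proof}

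\appendix

\section{Two basic estimates}

\begin{lemma}\label{lem:convex}
 If $\Phi\colon\Ck(X)\to\Ck(X)$ is convex, $f,g\in\Ck(X)$ and $h\in(0,1]$, then
 \[ \Phi f-\Phi(f-g)\leq\frac{\Phi(f+hg)-\Phi f}{h}\leq\Phi(f+g)-\Phi f. \]
\end{lemma}
\begin{proof}
 The convex function $\lambda\mapsto(\Phi(f+\lambda g))(x)$ has non-decreasing difference quotients.
\end{proof}

\begin{lemma}\label{lem:time}
 Let $(S(t))_{t\in\T}$ be a convex monotone semigroup, where $\T$ contains the non-negative differences of its elements. Let $h_0\in\T\setminus\{0\}$ and $\|S(h)f-f\|_\kappa\leq Ch$ for $h\in[0,h_0]\cap\T$. If the operators $S(t)$, $t\in[0,b]\cap\T$, are $c$-Lipschitz on the ball of radius $\|f\|_\kappa+Cb$, then
 \[ \|S(t)f-S(s)f\|_\kappa\leq cC|t-s|\quad\mbox{for all }s,t\in[0,b]\cap\T. \]
\end{lemma}
\begin{proof}
 Go from $s$ to $t\geq s$ in steps of length $h_0$, followed by one shorter step. A step from $\sigma$ to $\sigma+h$ contributes $\|S(\sigma)S(h)f-S(\sigma)f\|_\kappa\leq cCh$.
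\end{proof}

\section{Consequences of continuity from above}

The following properties are known, cf.~\cite{BDKN}, where semicontinuity in time is part of the definition. We derive them from Definition~\ref{def:sg} alone, because Theorem~\ref{thm:unique}(c) involves an arbitrary semigroup $T$. The averaging step is the classical one for measurable semigroups, cf.\ Hille and Phillips~\cite[Section~10.2]{HP}.

\begin{lemma}\label{lem:cont}
 Let $S$ be a strongly continuous convex monotone semigroup on $\Ck$.
 \begin{enumerate}
  \item The operators $S(t)$ are $\|\cdot\|_\kappa$-Lipschitz on balls, uniformly for bounded $t$.
  \item If $(t_n)$ and $(g_n)$ are bounded and $f_n-g_n\to 0$, then $S(t_n)f_n-S(t_n)g_n\to 0$.
  \item If $t_n\to t$ and $f_n\to f$, then $S(t_n)f_n\to S(t)f$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Since $-S(t)f\leq S(t)(-f)$, we have $|S(t)f|\leq S(t)|f|$. Thus, the operators are bounded on balls, uniformly for bounded $t$. For $h\in(0,1]$, Lemma~\ref{lem:convex} and convexity give
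 \begin{equation}\label{eq:split}
  S(t)f-S(t)g\leq h\Big(\tfrac12S(t)(2g)-S(t)g\Big)+\tfrac h2S(t)\Big(\tfrac2h(f-g)\Big).
 \end{equation}
 For $f\neq g$ of norm at most $r$, the choice $h:=\|f-g\|_\kappa/(2r)$ and symmetry prove~(i). Letting first $n\to\infty$ and then $h\downarrow 0$, inequality~\eqref{eq:split} and symmetry also reduce~(ii), for a given sequence $(t_n)$, to the claim that $e_n\to 0$ implies $S(t_n)e_n\to 0$.

 First, let $(t_n)$ be constant or tend to zero, and call its limit $t$. The functions $\bar e_m:=\sup_{n\geq m}|e_n|$ belong to $\Ck$, since $e_n\to 0$ locally uniformly, and $\bar e_m\downarrow 0$. For $n\geq m$, we have $|S(t_n)e_n|\leq S(t_n)\bar e_m\to S(t)\bar e_m$. As $S(t)\bar e_m\to 0$ by Dini's theorem, the claim follows. In particular, each $S(t)$ is sequentially continuous and all orbits are right continuous.

 Second, for general $(t_n)$, it suffices to find a subsequence along which the claim holds. By the first case, we may assume that $0<\alpha\leq t_n\leq b$. Let $\rho(g):=\sum_{j\geq 1}2^{-j}\min\{1,\sup_{|x|\leq j}|g(x)|\}$. The first case and dominated convergence yield
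 \[ \int_0^\alpha\rho\big(S(t_n-s)e_n\big)\,\d s\leq\int_0^b\rho\big(S(s)e_n\big)\,\d s\to 0. \]
 Hence, along a subsequence, $S(t_n-s)e_n\to 0$ for some fixed $s\in[0,\alpha]$. Applying $S(s)$ gives $S(t_n)e_n\to 0$, which proves~(ii).

 Finally, with $s_n:=\min\{t_n,t\}$, the difference $S(t_n)f-S(t)f$ equals $S(s_n)S(|t_n-t|)f-S(s_n)f$ up to its sign. Thus,~(iii) follows from~(ii) and strong continuity.
\end{proof}

\end{document}
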